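\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\title{A short proof of the trace bound for optimal transport from log-subharmonic measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Philippis and Shenfeld proved a sharp bound on the divergence of the Brenier map from a log-subharmonic measure to a strongly log-concave measure. We give a short proof of their theorem. It consists of averaging the almost-everywhere Monge--Amp\`ere equation against a mollifier, and comparing masses on the sets where the mollified potential exceeds the potential by a given amount. It needs no regularity theory, no entropic regularization, and no approximation of the two measures. The same argument gives Caffarelli's contraction theorem and the refinement of the trace bound due to Gozlan and Sylvestre.
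\end{abstract}

\maketitle

\section{Introduction}

\subsection{The trace bound for the Brenier map}
Bounds on the second derivatives of two log-densities can often be turned into global bounds on the derivative of the optimal transport map between them. The model result is Caffarelli's contraction theorem, and this note concerns its analogue for the trace. We first fix the meaning of the hypotheses.

\begin{definition}
\label{def:hyp}
For $V\in L^1_{\mathrm{loc}}(\R^n)$, the inequalities $\Delta V\le \alpha n$ and $\nabla^2V\preceq\alpha\Id_n$ are understood in the sense of distributions. For $W:\R^n\to\R\cup\{+\infty\}$, we write $\nabla^2W\succeq\kappa\Id_n$ if $W-\frac{\kappa}{2}|\cdot|^2$ is convex and lower semicontinuous.
\end{definition}

A locally integrable $W$ satisfying $\nabla^2W\succeq\kappa\Id_n$ in the sense of distributions has such a representative. The value $+\infty$ allows for targets supported on convex subsets of $\R^n$.

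Throughout, $\diff\mu=e^{-V}\diff x$ and $\diff\nu=e^{-W}\diff x$ are probability measures on $\R^n$, with $V\in L^1_{\mathrm{loc}}(\R^n)$. In particular, $\mu$ has the same null sets as the Lebesgue measure. The \emph{Brenier map} is the almost everywhere unique gradient $\nabla\Phi$ of a convex function which pushes $\mu$ forward to $\nu$. It exists without any moment assumption \cite{Brenier,McCann95}. Being convex and finite almost everywhere, $\Phi$ is finite and locally Lipschitz on all of $\R^n$.

\begin{theorem}[Caffarelli \cite{Caffarelli}, see also \cite{Kolesnikov}]
\label{thm:Caffarelli}
If $\nabla^2V\preceq\alpha\Id_n$ and $\nabla^2W\succeq\kappa\Id_n$ for some $\alpha,\kappa>0$, then $\nabla\Phi$ is $\sqrt{\alpha/\kappa}$-Lipschitz.
\end{theorem}

De Philippis and Shenfeld found that if only the trace of $\nabla^2V$ is bounded above, that is, if $\mu$ is \emph{log-subharmonic} up to a Gaussian factor, then the trace of $\nabla^2\Phi$ is still controlled.

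\begin{theorem}[De Philippis--Shenfeld {\cite[Theorem 1.4]{DPS}}]
\label{thm:main}
If $\Delta V\le\alpha n$ and $\nabla^2W\succeq\kappa\Id_n$ for some $\alpha,\kappa>0$, then the distribution $\Delta\Phi$ is a bounded function, and
\begin{equation}
\label{eq:main}
\|\Delta\Phi\|_{L^\infty(\diff x)}\le n\sqrt{\frac{\alpha}{\kappa}}.
\end{equation}
\end{theorem}

Equality holds for $\mu=\mathcal N(0,\alpha^{-1}\Id_n)$ and $\nu=\mathcal N(0,\kappa^{-1}\Id_n)$. The theorem is applied in \cite{DPS} to majorization, the Wehrl conjecture for Glauber states, and Coulomb gases. Our purpose is to give a short proof of it, in the generality just stated.

\subsection{Earlier proofs}
Formally, \eqref{eq:main} follows by differentiating the Monge--Amp\`ere equation twice at a maximum point of $\Delta\Phi$. The difficulty is that $\Phi$ need not be smooth and the maximum need not exist. We know of three ways in which this has been overcome.

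The proof in \cite{DPS} adapts the $L^p$ method of Kolesnikov \cite{Kolesnikov}. It smooths both measures, invokes the regularity theory of \cite{CEF} and Theorem \ref{thm:Caffarelli} to justify an integration by parts against powers of a discrete Laplacian of $\Phi$, and then removes the smoothing. Gozlan and Sylvestre \cite[\S 6]{GS}, building on \cite{FGP,CP}, estimate the potentials of the entropically regularized problem by means of a modified Pr\'ekopa--Leindler inequality, and let the regularization vanish. Bidoia \cite{Bidoia} follows Caffarelli's maximum principle argument. After smoothing the measures and truncating the target, he uses regularity theory and the behavior of $\nabla\Phi$ at infinity to find a maximum point of the discrete Laplacian, and reaches the sharp constant by a bootstrap. The last two proofs work under a weaker assumption on $W$, and so does ours (cf. Section \ref{sec:weighted}).

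\subsection{Mollification and superlevel sets}
We leave the measures as they are and compare $\Phi$ with its own mollification $\Phi_r$. In place of a maximum point of $\Phi_r-\Phi$ we use a superlevel set $A=\{\Phi_r-\Phi>c\}$, on which convexity alone gives
\[
\nu(\nabla\Phi_r(A))\le\mu(A).
\]
This holds whether or not $A$ is bounded, so nothing has to be known at infinity. Moreover, Jensen's inequality bounds the left-hand side from below using only the almost-everywhere Monge--Amp\`ere equation, so nothing has to be known about the smoothness of $\Phi$.

The ingredients have a history. The mass inequality is Aleksandrov's lemma, in the form used by McCann \cite{McCann95} to prove the uniqueness of monotone maps. Comparing a solution of a Monge--Amp\`ere equation with an average of its translates is a classical device \cite{BT,Caffarelli}, and spherical averages were brought to the present problem in \cite{DPS}. The closest earlier argument is Bidoia's \cite{Bidoia}, which estimates a spherical version of the quantity $\dot\Phi_r$ below at a maximum point. A bound obtained by integration over scales also appears in \cite{GS}. Finally, Gozlan's recent proof of Theorem \ref{thm:Caffarelli} \cite{Gozlan} applies Jensen's inequality to the almost-everywhere equation as well, along a martingale coupling coming from convex-order projections; it does not treat the trace bound. The contribution of this note is the observation that mollification and Aleksandrov's lemma together make the approximation and regularity steps unnecessary.

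\subsection*{Organization of paper}
Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Section \ref{sec:weighted}, which is not needed for that proof, extends the argument to weighted traces and recovers Theorem \ref{thm:Caffarelli}. Section \ref{sec:appendix} verifies two standard properties of mollifiers.

\section{The Laplacian of the Brenier potential}
\label{sec:proof}

Besides the existence of $\Phi$ we quote one result from optimal transport, which holds for any pair of absolutely continuous probability measures. Recall that the distributional Hessian of the convex function $\Phi$ is a locally finite measure with values in the positive semidefinite matrices. Let $H\in L^1_{\mathrm{loc}}$ be the density of its absolutely continuous part, which agrees almost everywhere with the Hessian in the sense of Aleksandrov \cite[Chapter 6]{EG}. By McCann's theorem \cite[Theorem 4.4]{McCann97}, see also \cite[Theorem 4.8]{Villani},
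\begin{equation}
\label{eq:MA}
e^{-V}=e^{-W(\nabla\Phi)}\det H
\end{equation}
holds $\mu$-almost everywhere, and hence Lebesgue-almost everywhere.

Fix a random vector $Z$ in $\R^n$ with a smooth, radial, compactly supported density, scaled so that $\E|Z|^2=1$. For $f\in L^1_{\mathrm{loc}}(\R^n)$ and $r\ge0$ let
\[
f_r(x):=\E f(x+rZ).
\]
Thus $f_0=f$, and $f_r$ is smooth for $r>0$. The next lemma is standard; its proof is recalled in Section \ref{sec:appendix}.

\begin{lemma}
\label{lem:mollifier}
Let $f\in L^1_{\mathrm{loc}}(\R^n)$.
\begin{enumerate}
\item[(i)] As $r\to0$, $(f_r-f)/r^2\to\Delta f/(2n)$ in the sense of distributions.
\item[(ii)] If $\Delta f\le\ell n$ for some $\ell\in\R$, then $f_r\le f+\ell r^2/2$ almost everywhere, for each $r>0$.
\end{enumerate}
\end{lemma}

In view of (i), we want to bound $\Phi_r-\Phi$. We do so through its derivative in $r$, namely
\[
\dot\Phi_r(x):=\E\langle\nabla\Phi(x+rZ),Z\rangle,\qquad r>0.
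\]
The proof rests on two statements. The first says that $\Phi_r$ is a strict subsolution of \eqref{eq:MA} wherever $\dot\Phi_r$ is too large.

\begin{proposition}
\label{prop:subsolution}
Under the assumptions of Theorem \ref{thm:main}, for each $r>0$ we have $\nabla^2\Phi_r\succ0$ everywhere, and
\begin{equation}
\label{eq:subsolution}
e^{-W(\nabla\Phi_r)}\det\nabla^2\Phi_r\ \ge\ \exp\Big(\frac{\kappa\dot\Phi_r^2-\alpha r^2}{2}\Big)\,e^{-V}\qquad\text{almost everywhere}.
\end{equation}
\end{proposition}

The second says that a function cannot be a strict subsolution on the whole of the set where it exceeds $\Phi$, unless that set is empty.

\begin{lemma}
\label{lem:comparison}
Let $\Psi:\R^n\to\R$ be smooth with $\nabla^2\Psi\succ0$, and let $A:=\{\Psi>\Phi\}$. Then,
\begin{equation}
\label{eq:comparison}
\int_Ae^{-W(\nabla\Psi)}\det\nabla^2\Psi\diff x\le\mu(A).
\end{equation}
\end{lemma}

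We deduce the theorem first, and prove these two statements afterwards.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $L:=\sqrt{\alpha/\kappa}$ and
\[
M(r):=\sup_{\R^n}\,(\Phi_r-\Phi)\in[0,\infty],
\]
so that $M(0)=0$. We claim that
\begin{equation}
\label{eq:increment}
M(r)\le M(s)+Lr(r-s)\qquad\text{for all }0\le s<r.
\end{equation}

Take a real number $c<M(r)$. The set $A:=\{\Phi_r-c>\Phi\}$ is open and nonempty, so $\mu(A)>0$. Proposition \ref{prop:subsolution} and Lemma \ref{lem:comparison}, applied with $\Psi=\Phi_r-c$, give
\[
\int_A\exp\Big(\frac{\kappa\dot\Phi_r^2-\alpha r^2}{2}\Big)\diff\mu\le\mu(A).
\]
The integrand therefore cannot exceed $1$ at every point of $A$, so there is $x\in A$ with $\dot\Phi_r(x)\le Lr$. By the convexity of $\Phi$, almost surely,
\[
\Phi(x+rZ)\le\Phi(x+sZ)+(r-s)\langle\nabla\Phi(x+rZ),Z\rangle.
\]
Taking expectations and subtracting $\Phi(x)$, we get
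\[
c<\Phi_r(x)-\Phi(x)\le\Phi_s(x)-\Phi(x)+(r-s)\dot\Phi_r(x)\le M(s)+Lr(r-s).
\]
Letting $c\uparrow M(r)$ proves \eqref{eq:increment}, whether or not $M(r)$ is finite.

Now apply \eqref{eq:increment} successively along $0<\frac rN<\frac{2r}{N}<\dots<r$, starting from $M(0)=0$:
\[
M(r)\le\sum_{k=1}^NL\,\frac{kr}{N}\,\frac rN\ \xrightarrow[N\to\infty]{}\ \frac{Lr^2}{2}.
\]
Since also $\Phi_r\ge\Phi$ by Jensen's inequality, we have $0\le(\Phi_r-\Phi)/r^2\le L/2$. By Lemma \ref{lem:mollifier}(i), $0\le\Delta\Phi\le nL$ in the sense of distributions. Hence $\Delta\Phi$ is a bounded function satisfying \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:subsolution}]
Fix $x\in\R^n$, and set $X:=x+rZ$ and $Y:=\nabla\Phi(X)$. Then $Y$ is bounded and $\E Y=\nabla\Phi_r(x)$. Since $X$ has a density and $V$ is finite almost everywhere, \eqref{eq:MA} shows that, almost surely, $H(X)\succ0$ and
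\begin{equation}
\label{eq:logMA}
W(Y)=V(X)+\log\det H(X).
\end{equation}
All three terms are integrable: $V(X)$ is integrable, $W(Y)$ is bounded below, and $\log\det H(X)$ is bounded above by the integrable variable $\Tr H(X)$. We estimate their expectations in turn.

First, by Jensen's inequality for $W-\frac\kappa2|\cdot|^2$,
\[
\E W(Y)\ge W(\E Y)+\frac\kappa2\,\E|Y-\E Y|^2.
\]
As $\E Z=0$ and $\E|Z|^2=1$, the Cauchy--Schwarz inequality gives $\dot\Phi_r(x)^2=(\E\langle Y-\E Y,Z\rangle)^2\le\E|Y-\E Y|^2$. Hence,
\begin{equation}
\label{eq:W}
\E W(Y)\ge W(\nabla\Phi_r(x))+\frac\kappa2\,\dot\Phi_r(x)^2.
\end{equation}
Second, by Lemma \ref{lem:mollifier}(ii), for almost every $x$,
\begin{equation}
\label{eq:V}
\E V(X)\le V(x)+\frac{\alpha r^2}{2}.
\end{equation}
Third, $\nabla^2\Phi_r$ is the mollification of the measure $\nabla^2\Phi$, whose singular part is positive semidefinite. Thus $\nabla^2\Phi_r(x)\succeq\E H(X)\succ0$ for every $x$. Since $\log\det$ is concave and increasing on positive definite matrices,
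\begin{equation}
\label{eq:det}
\E\log\det H(X)\le\log\det\nabla^2\Phi_r(x).
\end{equation}
Taking expectations in \eqref{eq:logMA} and inserting \eqref{eq:W}--\eqref{eq:det} yields
\[
W(\nabla\Phi_r)+\frac\kappa2\,\dot\Phi_r^2\le V+\frac{\alpha r^2}{2}+\log\det\nabla^2\Phi_r\qquad\text{almost everywhere},
\]
which is \eqref{eq:subsolution}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:comparison}]
The map $\nabla\Psi$ is a diffeomorphism onto its image, so the left-hand side of \eqref{eq:comparison} equals
\[
\nu(\nabla\Psi(A))=\mu\big(\{x':\nabla\Phi(x')\in\nabla\Psi(A)\}\big).
\]
It suffices to check that the last set is contained in $A$. Suppose $\nabla\Phi(x')=\nabla\Psi(x)=:y$ with $x\in A$. Using in turn the convexity of $\Psi$, the definition of $A$, and the convexity of $\Phi$, we find
\[
\Psi(x')\ge\Psi(x)+\langle y,x'-x\rangle>\Phi(x)+\langle y,x'-x\rangle\ge\Phi(x'),
\]
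so $x'\in A$.
\end{proof}

\begin{remark}
Taking $s=0$ in \eqref{eq:increment} gives only $M(r)\le Lr^2$, which is off by a factor of $2$. The same factor arises in \cite{Caffarelli,Bidoia}, where it is removed by a bootstrap. Here it disappears because \eqref{eq:increment} holds between any two scales.
\end{remark}

\section{Weighted traces and the contraction theorem}
\label{sec:weighted}

The assumption on $W$ was used only for its convexity and to obtain \eqref{eq:W}, and the radial symmetry of $Z$ only for $\E Z=0$ and Lemma \ref{lem:mollifier}. Relaxing both gives the following statement, in which $W^*$ is the Legendre transform of $W$. For $C=\Id_n/n$ the estimate is due to Gozlan and Sylvestre \cite[\S 6]{GS}, and for general $C$ it was proved by Bidoia \cite[\S 3]{Bidoia} when $V,W,W^*\in C^{1,1}_{\mathrm{loc}}$.

\begin{theorem}
\label{thm:weighted}
Let $C$ be a positive definite matrix and let $\alpha,\kappa>0$. Suppose that $W$ is convex and lower semicontinuous, that $W^*$ is finite, and that
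\[
\Tr[C\nabla^2V]\le\alpha\quad\text{and}\quad\Tr[C\nabla^2W^*]\le\frac1\kappa
\]
in the sense of distributions. Then $0\le\Tr[C\nabla^2\Phi]\le\sqrt{\alpha/\kappa}$ in the sense of distributions.
\end{theorem}

\begin{proof}
Replace $Z$ by $\sqrt n\,C^{1/2}Z$ in all the definitions of Section \ref{sec:proof}. After a linear change of variables, Lemma \ref{lem:mollifier} states that $(f_r-f)/r^2\to\frac12\Tr[C\nabla^2f]$, and that $\Tr[C\nabla^2f]\le\ell$ implies $f_r\le f+\ell r^2/2$ almost everywhere. In particular \eqref{eq:V} still holds. Since $W^*$ is continuous and $Z$ is symmetric, we also have
\[
\E W^*(p+tZ)\le W^*(p)+\frac{t^2}{2\kappa}\qquad\text{for all }p\in\R^n,\ t\in\R.
\]
With $Y=\nabla\Phi(x+rZ)$ as before, Young's inequality now gives
\[
\E W(Y)\ge\E\big[\langle p+tZ,Y\rangle-W^*(p+tZ)\big]\ge\langle p,\nabla\Phi_r(x)\rangle-W^*(p)+t\,\dot\Phi_r(x)-\frac{t^2}{2\kappa}.
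\]
Taking the supremum over $p$ and $t$, and using $W^{**}=W$, we recover \eqref{eq:W}. The rest of Section \ref{sec:proof} is unchanged and gives $0\le(\Phi_r-\Phi)/r^2\le\frac12\sqrt{\alpha/\kappa}$. It remains to let $r\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Caffarelli}]
Since $\nabla^2W\succeq\kappa\Id_n$, the function $W^*$ is finite and $\nabla^2W^*\preceq\kappa^{-1}\Id_n$. Hence Theorem \ref{thm:weighted} applies to every positive definite $C$ with $\Tr C=1$. Letting $C\to e\otimes e$, for a unit vector $e$, gives $0\le\partial_{ee}\Phi\le\sqrt{\alpha/\kappa}$.
\end{proof}

\section{Appendix}
\label{sec:appendix}

\begin{proof}[Proof of Lemma \ref{lem:mollifier}]
(i) Let $\xi$ be a test function. By the symmetry of $Z$, we have $\int(f_r-f)\xi\diff x=\int f(\xi_r-\xi)\diff x$. Since $\E Z=0$ and $\E[Z\otimes Z]=\Id_n/n$, Taylor's formula shows that $(\xi_r-\xi)/r^2\to\Delta\xi/(2n)$ uniformly, with supports in a fixed compact set for $r\le1$.

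(ii) The function $u:=f-\frac\ell2|\cdot|^2$ satisfies $\Delta u\le0$, so $u_\delta$ is smooth and superharmonic for every $\delta>0$. As $Z$ is radial, the mean value inequality gives $(u_\delta)_r\le u_\delta$. Letting $\delta\to0$, with convergence in $L^1_{\mathrm{loc}}$, yields $u_r\le u$ almost everywhere. This is the claim, because $\E|x+rZ|^2=|x|^2+r^2$.
\end{proof}

\end{document}
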